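\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frh}{\mathfrak{h}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\pH}{{}^{p}\mathscr{H}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\uchi}{{\underline{\chi}}}
\newcommand{\too}{\longrightarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Lie}{Lie}
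\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\id}{id}

\theoremstyle{plain}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem*{mainmonodromy}{Main theorem (monodromy version)}
\newtheorem*{maintannaka}{Main theorem (Tannaka version)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem*{definitionintro}{Definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Big monodromy and additive relations]{Big monodromy and additive relations on subvarieties of abelian varieties}
\author{Claude}
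\date{Autonomous unpublished manuscript}

\begin{abstract}
Javanpeykar, Kr\"amer, Lehn and Maculan characterized the smooth subvarieties of high codimension with ample normal bundle in an abelian variety that have a big Tannaka group, and the families of such subvarieties that have big monodromy. We give a short proof of both results, which also removes their assumption on the Euler characteristic. We describe the solutions of $x_1-x_2=x_3-x_4$ on the subvariety by means of a pencil of second fundamental forms, and then apply Larsen's alternative.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The method of Lawrence and Venkatesh \cite{LV20} converts lower bounds for monodromy groups into statements about integral points. For hypersurfaces in an abelian variety, Lawrence and Sawin \cite{LS25} obtained such bounds from the Tannaka groups that Kr\"amer and Weissauer \cite{KWVanishing} attach to perverse sheaves. Javanpeykar, Kr\"amer, Lehn and Maculan \cite{JKLM} then treated subvarieties of high codimension, and their theorem is the geometric input for the cases of the Shafarevich conjecture established in \cite{KM23}.

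\medskip

The proof in \cite{JKLM} lists the possible Tannaka groups and examines them one type at a time. We replace this case analysis by a single argument about tangent spaces. The statement that comes out is slightly stronger, since no values of the Euler characteristic have to be excluded.

\subsection{Big monodromy}\label{intro:monodromy}
Fix an abelian variety $A$ of dimension $g$ over an algebraically closed field $k$ of characteristic zero. A smooth connected subvariety $X\subset A$ of dimension $d\ge 1$ is called
\begin{itemize}
\item \emph{divisible} if $X+b=X$ for some point $b\neq 0$;
\item a \emph{product} if addition is an isomorphism $X_1\times X_2\to X$ for two smooth subvarieties $X_1,X_2\subset A$ of positive dimension;
\item a \emph{symmetric power of a curve} if $d\ge 2$ and addition is an isomorphism $\Sym^d C\to X$ for a smooth curve $C\subset A$.
\end{itemize}
Now let $S$ be a smooth irreducible variety with geometric generic point $\bar\eta$, and let $\cX\subset A\times S$ be a subvariety such that $f\colon \cX\to S$ is smooth with connected fibers of dimension $d\ge 1$. The fiber $\cX_{\bar\eta}$ is \emph{constant up to translation} if it equals $Y_{\bar\eta}+a$ for a subvariety $Y\subset A$ and a point $a\in A(\bar\eta)$. The family is \emph{symmetric up to translation} if $\cX=a-\cX$ for some $a\in A(S)$.

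\medskip

We use \'etale sheaves with coefficients in $\bbF=\overline{\bbQ}_\ell$ or, if $k=\bbC$, sheaves for the classical topology with coefficients in $\bbF=\bbC$. Let $\Pi(A)$ be the group of continuous characters $\chi\colon\pi_1(A,0)\to\bbF^\times$, and let $L_\chi$ denote both the local system given by $\chi$ and its pullbacks. A property holds for \emph{most} characters if it holds outside finitely many torsion translates of subgroups $\Pi(A/B)$, with $B\neq 0$ an abelian subvariety. For $n\ge 1$ and $\uchi=(\chi_1,\dots,\chi_n)\in\Pi(A^n)$ put
\[
 V_\uchi \;=\; V_{\chi_1}\oplus\cdots\oplus V_{\chi_n}, \qquad V_{\chi_i}\;=\;\rR^d f_*L_{\chi_i}.
\]
Let $V_i$ be the stalk of $V_{\chi_i}$ at a point $s\in S(k)$. The \emph{algebraic monodromy group} is the Zariski closure $M\subset\prod_i\GL(V_i)$ of the image of $\pi_1(S,s)$. If $\cX$ is symmetric up to translation, then Poincar\'e duality gives a nondegenerate $(-1)^d$-symmetric form on each $V_i$, which $M$ preserves up to scalars. For $V=V_i$, with form $\theta$, put
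\begin{equation}\label{eq:H}
 H(V)\;=\;
 \begin{cases}
 \SL(V) & \text{in the nonsymmetric case},\\
 \SO(V,\theta) & \text{in the symmetric case, for even $d$},\\
 \Sp(V,\theta) & \text{in the symmetric case, for odd $d$}.
 \end{cases}
\end{equation}

\begin{definitionintro}
The local system $V_\uchi$ has \emph{big monodromy} if $H(V_1)\times\cdots\times H(V_n)$ is a normal subgroup of $M$.
\end{definitionintro}

\begin{mainmonodromy}
Assume that the normal bundle of $\cX_{\bar\eta}$ is ample and that $d<(g-1)/2$. For each $n\ge 1$ the following are equivalent:
\begin{enumerate}
\item $\cX_{\bar\eta}$ is neither divisible, nor constant up to translation, nor a product, nor a symmetric power of a curve;
\item $V_\uchi$ has big monodromy for most torsion characters $\uchi\in\Pi(A^n)$.
\end{enumerate}
\end{mainmonodromy}

\subsection{Big Tannaka groups}
For a single subvariety $X\subset A$ as above, the perverse sheaf $\delta_X=\bbF_X[d]$ generates a neutral Tannaka category $\langle\delta_X\rangle$ under convolution. Choose a fiber functor $\omega$, put $V=\omega(\delta_X)$, and let $G_{X,\omega}\subset\GL(V)$ be the resulting Tannaka group. If $X=a-X$, then duality gives a morphism $\delta_X*\delta_X\to\delta_a$, hence a nondegenerate $(-1)^d$-symmetric form $\theta$ on $V$ which $G_{X,\omega}$ preserves up to scalars \cite[lemma~2.1]{KWGeneric}. So \eqref{eq:H} again defines a group $H(V)$.

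\begin{definitionintro}
The group $G_{X,\omega}$ is \emph{big} if $[G_{X,\omega}^\circ,G_{X,\omega}^\circ]=H(V)$.
\end{definitionintro}

\begin{maintannaka}
Assume that the normal bundle of $X$ is ample and that $d<(g-1)/2$. The following are equivalent:
\begin{enumerate}
\item $X$ is neither divisible, nor a product, nor a symmetric power of a curve;
\item $G_{X,\omega}$ is big.
\end{enumerate}
\end{maintannaka}

\subsection{Additive relations}\label{intro:relations}
Keep the assumptions of the last theorem. Our proof revolves around the variety
\[
 R\;=\;\{(x_1,x_2,x_3,x_4)\in X^4 \mid x_1-x_2=x_3-x_4\}.
\]
It contains some \emph{obvious} subvarieties of dimension $2d$, namely
\[
 \{x_1=x_2,\ x_3=x_4\},\qquad \{x_1=x_3,\ x_2=x_4\},\qquad \{x_1+x_4=x_2+x_3=a\},
\]
the last one only if $X=a-X$. Accordingly we put $\mu_0(X)=3$ if $X$ is symmetric up to translation, and $\mu_0(X)=2$ if it is not. Let $\mu(X)$ be the number of irreducible components of dimension $2d$ in $R$. We call $X$ a \emph{sum} if $X=E+F$ for integral subvarieties $E,F\subset A$ of positive dimension. The Tannaka version of the main theorem is the conjunction of the following three results.

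\begin{theoremintro}\label{thm:A}
We have $\dim R=2d$, hence $\mu(X)\ge\mu_0(X)$. Equality holds if and only if $X$ is neither divisible nor a sum.
\end{theoremintro}

\begin{theoremintro}\label{thm:B}
If $X$ is not divisible, then it is a sum if and only if it is a product or a symmetric power of a curve.
\end{theoremintro}

\begin{theoremintro}\label{thm:C}
The group $G_{X,\omega}$ is big if and only if $\mu(X)=\mu_0(X)$.
\end{theoremintro}

The idea is as follows. At a general point of a $2d$-dimensional component of $R$, the four tangent spaces $T_{x_i}X$ span a subspace $T\subset\Lie A$ of dimension $2d$. The inequality $d<(g-1)/2$ says exactly that a pencil of one-forms vanishes on $T$. The ratio of the Hessians of two of them is an endomorphism of $T$ that preserves all four tangent spaces, and ampleness forces it to have a single Jordan block for each eigenvalue. This determines the relative position of the four spaces, and Theorem~\ref{thm:A} follows by integration (section~\ref{sec:relations}). The same kind of endomorphism shows that any two ways of writing $X$ as a sum have a common refinement, which leads to Theorem~\ref{thm:B} (section~\ref{sec:sums}). Theorem~\ref{thm:C} is an instance of Larsen's alternative (section~\ref{sec:tannaka}). We deduce the monodromy version in section~\ref{sec:monodromy}.

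\subsection{Earlier work}
In \cite{JKLM} the correspondence between weights and characteristic cycles from \cite{Kra21,Kra22} is used to show that $V$ is minuscule. Separate arguments with conormal varieties and Segre classes then deal with nonsimple groups, wedge powers and spin representations. The remaining cases are avoided by assuming that the absolute value of the Euler characteristic differs from $27$, $56$ and $2^{2m-1}$, each in a specified range. Kr\"amer, Lehn and Maculan \cite{KLM26} disposed of the first two values by studying the groups $E_6$ and $E_7$ with Hodge modules. The extension to unramified morphisms in \cite{KM25} follows the same plan and retains the condition on $2^{2m-1}$, which stems from half-spin groups. We use none of these steps and no result of \cite{JKLM}.

\medskip

Several of our ingredients are borrowed. Larsen's alternative \cite{Katz04} was applied to curves in abelian varieties in \cite{KWSmall}. It is considered in \cite[sect.~1.3]{JKLM}, but set aside there because the convolution square seemed hard to control. Computing fourth moments from the solutions of $x_1+x_2=x_3+x_4$ is the Sidon set method of Forey, Fres\'an and Kowalski \cite{FFK}, which has precursors in the work of Katz. Varieties that are sums in more than one way go back to Lie and Wirtinger, see \cite[sect.~4.4]{PP15}, and the orthogonality of the summands for the second fundamental form is classical. That summands constrain Tannaka groups was shown in \cite{Kra22}. Section~\ref{sec:monodromy} is a variant of the argument of Lawrence and Sawin \cite[sect.~5]{LS25}. What we add is the pencil argument and its use in Theorems~\ref{thm:A} and~\ref{thm:B}.

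\subsection{Conventions and notation}
Subvarieties are closed and reduced. From now on $k=\bbF=\bbC$, which suffices by appendix~\ref{sec:appendix}. A \emph{very general} point is one outside countably many proper subvarieties. We put $\fra=\Lie A$ and regard tangent spaces to subvarieties of $A$ as subspaces of $\fra$. The differential of a map to $A$ is then a one-form with values in $\fra$. In sections~\ref{sec:pencils} to~\ref{sec:tannaka} we fix a smooth connected subvariety $X\subset A$ with ample normal bundle and of dimension $d\ge 1$, where
\[
 2d\;\le\; g-2 .
\]

\section{Gauss maps and pencils of quadrics}\label{sec:pencils}

Ampleness enters our proof only through the finiteness of the Gauss map. In this section we turn that finiteness into a statement of linear algebra.

\subsection{Zeros of one-forms}
Let $D\subset A$ be an integral subvariety. A point $x\in D^\reg$ is a \emph{zero} of the invariant one-form $\xi\in\fra^\vee$ if $\xi$ annihilates $T_xD$. In that case let
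\[
 q_\xi\colon\quad T_xD\too (T_xD)^\vee
\]
be the derivative at $x$ of the section $\xi|_D$ of the cotangent bundle. It is the Hessian of a local primitive of $\xi|_D$, so it is a symmetric form, and it depends linearly on $\xi$.

\begin{definition}
We call $D$ \emph{admissible} if $\dim D\le g-2$ and every nonzero $\xi\in\fra^\vee$ has only finitely many zeros on $D^\reg$.
\end{definition}

Put $N=(-1)^d e(X)$, where $e(X)$ is the topological Euler characteristic.

\begin{lemma}\label{lem:admissible}
The subvarieties $X$ and $X-X$ are admissible, and $N\ge g$.
\end{lemma}

\begin{proof}
Let $\Lambda=\{(x,[\xi])\in X\times\bbP(\fra^\vee)\mid \xi(T_xX)=0\}$ be the projectivized conormal bundle. Its tautological line bundle $\cO_\Lambda(1)$ is ample by assumption, and it is the pullback of $\cO(1)$ under the Gauss map $\gamma\colon\Lambda\to\bbP(\fra^\vee)$. So $\gamma$ is finite and $X$ is admissible. The tangent space to $X-X$ at a smooth point $x-y$ contains $T_xX+T_yX$. Hence every zero of $\xi$ on $(X-X)^\reg$ is a difference of two zeros on $X$, and $X-X$ is admissible as well.

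The degree of $\gamma$ is $c_d(\Omega^1_X)=N$. By \cite[th.~1]{Laz80}, a finite cover of $\bbP^{g-1}$ of degree $N$ by a smooth connected variety induces an isomorphism on $\rH^i(-,\bbC)$ for $i\le g-N$. Since $\rH^1(\Lambda,\bbC)=\rH^1(X,\bbC)\neq 0$, we get $N\ge g$.
\end{proof}

In particular the stabilizer of $X$ is finite, because it acts freely on the fibers of $\gamma$. So one could equally define divisibility using only torsion points, as in \cite{JKLM}.

\subsection{Cyclic endomorphisms}
An endomorphism $\phi$ of an $r$-dimensional vector space is \emph{cyclic} if it has a single Jordan block for each eigenvalue. The transpose of $\phi$ is then cyclic too, and we have:
\begin{itemize}
\item the $\phi$-stable subspaces of any generalized eigenspace form a chain;
\item the centralizer of $\phi$ is $\bbC[\phi]$, a commutative algebra with at most $2^r$ idempotents.
\end{itemize}

\begin{lemma}\label{lem:pencil}
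Let $W$ be a smooth irreducible variety of dimension $r\le g-2$, and let $T\subset\fra\otimes\cO_W$ be a subbundle of rank $r$. Assume that every nonzero $\xi\in\fra^\vee$ annihilates the fiber $T(w)$ for only finitely many $w\in W$. For $\xi\in T(w)^\perp$ let
\[
 b_\xi\colon\quad T_wW\too T(w)^\vee
\]
be the derivative at $w$ of the section $\xi|_T$ of $T^\vee$. Then for general $w$ there are $\xi,\xi'\in T(w)^\perp$ such that $b_\xi$ is invertible and $b_\xi^{-1}b_{\xi'}$ is cyclic.
\end{lemma}

\begin{proof}
The variety $\Gamma=\{(w,\xi)\mid 0\neq\xi\in T(w)^\perp\}$ is smooth of dimension $g$, and the projection $\gamma\colon\Gamma\to\fra^\vee$ has finite fibers. The fiber over $\xi\ne 0$ is the zero scheme of $\xi|_T$, so the kernel of $\rd\gamma$ at $(w,\xi)$ is $\ker b_\xi$. Let $\Gamma_c$ be the closed subset where this kernel has dimension at least $c$. By the algebraic Sard theorem \cite[prop.~III.10.6]{Har77},
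\[
 \dim\Gamma_c\;=\;\dim\overline{\gamma(\Gamma_c)}\;\le\; g-c.
\]
So for general $w$ the condition $\dim\ker b_\xi\ge c$ defines a subset of codimension at least $c$ in $\bbP(T(w)^\perp)$. This projective space has dimension $g-r-1\ge 1$. A general line in it misses the subset for $c=2$ and is not contained in the one for $c=1$. Span such a line by $\xi$ and $\xi'$ with $b_\xi$ invertible. Then $\dim\ker(b_{\xi'}-\lambda b_\xi)\le 1$ for all $\lambda\in\bbC$.
\end{proof}

\section{From relations to sums}\label{sec:relations}

In this section we prove Theorem~\ref{thm:A}. We first absorb the signs in the definition of $R$, so that the four coordinates play the same role.

\begin{definition}
A \emph{relation} is an integral subvariety $W\subset X_1\times X_2\times X_3\times X_4$, where $X_i\in\{X,-X\}$, such that $\dim W\ge 2d$ and $x_1+x_2+x_3+x_4=0$ on $W$. It is \emph{trivial} if $x_i+x_j$ is constant on $W$ for some $i\neq j$.
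\end{definition}

\subsection{The tangent space of a relation}
For $w=(x_1,\dots,x_4)\in W$ consider the following subspaces of $\fra$:
\[
 T_i=T_{x_i}X_i,\qquad T_{ij}=T_i\cap T_j\quad(i\neq j),\qquad T=T_1+T_2+T_3+T_4.
\]

\begin{proposition}\label{prop:tangent}
Every relation $W$ has dimension $2d$. At a general point $w\in W$ we have $T=\bigoplus_{i<j}T_{ij}$ and $T_i=\bigoplus_{j\neq i}T_{ij}$, and
\[
 T_wW\;=\;\Bigl\{\Bigl(\sum_{j\neq 1}v_{1j},\dots,\sum_{j\neq 4}v_{4j}\Bigr)\Bigm| v_{ij}=-v_{ji}\in T_{ij}\Bigr\}.
\]
In particular the projections $W\to X_i$ are surjective.
\end{proposition}

\begin{proof}
Replace $W$ by a smooth dense open subset on which $\dim T$ is constant. Put $L=T_wW$ and $\tilde T=T_1\oplus\cdots\oplus T_4$. The subspace $L$ lies in the kernel of the sum map $\tilde T\to T$, so
\[
 \dim T\;\le\;4d-\dim W\;\le\;2d\;\le\;g-2.
\]
The pairs $(w,\xi)$ with $0\neq\xi\in T^\perp$ therefore form a nonempty variety of dimension $\dim W+g-\dim T$. It maps to $\fra^\vee$ with finite fibers because $X$ is admissible, so $\dim W\le\dim T$. It follows that $\dim W=\dim T=2d$ and $T=\tilde T/L$. Moreover Lemma~\ref{lem:pencil} applies. For general $w$, let $\xi,\xi'$ be the forms it provides.

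\medskip

View $T^\vee$ as the annihilator of $L$ in $\tilde T^\vee$. The section $\xi|_T$ then has components $\xi|_{T_i}$. So $b_\xi\colon L\to T^\vee$ is the restriction of the map $q_\xi\colon\tilde T\to\tilde T^\vee$ given by the direct sum of the Hessians of the four $X_i$, and likewise for $\xi'$. In particular $L$ is isotropic for $q_\xi$. Since $q_\xi$ is symmetric and $b_\xi$ is invertible, $q_\xi$ is nondegenerate and identifies $T$ with $L^\vee$.

The self-adjoint endomorphism $\phi=q_\xi^{-1}q_{\xi'}$ of $\tilde T$ preserves each $T_i$. It also preserves $L$, where it is the cyclic endomorphism $b_\xi^{-1}b_{\xi'}$. On $T\simeq L^\vee$ it induces the transpose of the latter. We thus have a cyclic endomorphism of $T$ that preserves the four subspaces $T_i\subset T$.

\medskip

Any three of these subspaces span $T$. Indeed, a linear form on $T$ is of the form $q_\xi(v)$ with $v=(v_1,\dots,v_4)\in L$. If it annihilates three of the $T_i$, then three of the $v_i$ vanish, and so does the fourth because $\sum v_i=0$.

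Now fix an eigenvalue $\lambda$ and denote generalized eigenspaces by a superscript. The four subspaces $T_i^\lambda\subset T^\lambda$ form a chain and any three of them span $T^\lambda$, so at least two are equal to $T^\lambda$. The other two vanish, since
\[
 \sum_i\dim T_i^\lambda\;=\;\dim L^\lambda+\dim T^\lambda\;=\;2\dim T^\lambda.
\]
Hence each $T_i$ is a sum of some of the $T^\lambda$, and each $T^\lambda$ occurs in exactly two of the $T_i$. This gives the two decompositions. The formula for $L=\ker(\tilde T\to T)$ follows from them and shows that $L\to T_i$ is onto.
\end{proof}

\begin{remark}
The pencil cannot be dispensed with. For a plane quartic in its Jacobian we have $2d=g-1$, and the canonical divisors give, after a translation, a relation with all $T_{ij}=0$.
\end{remark}

\subsection{Nontrivial relations}
To integrate the above decomposition we apply Proposition~\ref{prop:tangent} a second time, to relations built from the given one.

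\begin{proposition}\label{prop:integrate}
If there is a nontrivial relation, then $X$ is a sum.
\end{proposition}

\begin{proof}
Let $W$ be a nontrivial relation. If $\dim T_{ij}=d$ at a general point, then Proposition~\ref{prop:tangent} gives $\rd(x_i+x_j)=0$, which is excluded. So after renumbering, $c=\dim T_{12}$ satisfies $0<c<d$. Let $Z$ be the image of $W$ in $X_1\times X_2$, and let $Y$ be the image of $t=x_1+x_2\colon Z\to A$. For $z\in Z$ and $i=1,2$ put
\[
 I_i\;=\;T_i\cap T_{t(z)}Y.
\]
At the image of a general point of $W$, Proposition~\ref{prop:tangent} and generic smoothness give $T_{t(z)}Y=T_{13}\oplus T_{14}\oplus T_{23}\oplus T_{24}$ and $I_i=T_{i3}\oplus T_{i4}$. Thus $\dim I_i=d-c$, and
\begin{equation}\label{eq:horizontal}
 T_{t(z)}Y=I_1\oplus I_2,\qquad T_zZ=\ker(\rd t)\oplus(I_1\times I_2),\qquad \dim\ker(\rd t)=c.
\end{equation}
Replace $Z$ and $Y$ by smooth dense open subsets such that $t\colon Z\to Y$ is smooth and these properties of $I_1$ and $I_2$ hold everywhere. Let $p(z)\in\End(T_{t(z)}Y)$ be the projector onto $I_1$ with kernel $I_2$.

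\medskip

We claim that $p$ is locally constant on the fibers of $t$. The fiber product $Z\times_YZ$ has pure dimension $2c+2(d-c)=2d$. So the map $(z,z')\mapsto(z,-z')$ identifies each of its components with a dense open subset of a relation. Denote by $T'_{ij}$ the subspaces attached to a general point of that relation. By Proposition~\ref{prop:tangent},
\[
 T_{t(z)}Y\;=\;T'_{13}\oplus T'_{14}\oplus T'_{23}\oplus T'_{24},
\]
and on these four summands $p(z)$ acts by $(1,1,0,0)$ and $p(z')$ by $(1,0,1,0)$. Hence $p(z)$ and $p(z')$ commute, and by continuity they do so whenever $t(z)=t(z')$. A set of commuting projectors is simultaneously diagonalizable and therefore finite, which proves the claim.

\medskip

Choose local coordinates on $Z$ in which $t$ is a projection $\Phi\times\Upsilon\to\Upsilon$, where $\Phi$ and $\Upsilon$ are balls centered at $0$. By the claim, $p$ is the pullback of a holomorphic one-form on $\Upsilon$ with values in $\fra$. By \eqref{eq:horizontal}, arcs in $\Upsilon$ can be lifted to arcs tangent to the holomorphic subbundle $I_1\times I_2$. Let $h(z,y)$ be the endpoint of the lift of the radius $[0,y]$ that starts at $(z,0)$. After shrinking the balls, this defines a holomorphic open embedding $h\colon\Phi\times\Upsilon\to Z$. On $I_1\times I_2$ we have $\rd x_1=p\circ\rd t$, so
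\[
 x_1(h(z,y))\;=\;x_1(z,0)+\epsilon(y),\qquad\text{where}\quad \epsilon(y)=\exp\int_{[0,y]}p\;\in\;A.
\]
Let $E$ and $F$ be the Zariski closures of $\epsilon(\Upsilon)$ and $x_1(\Phi\times\{0\})$. Both are irreducible, and $X_1=E+F$ because $x_1\colon Z\to X_1$ is dominant. The differential of $\epsilon$ at $0$ has rank $d-c>0$, and $x_1$ is injective on $\Phi\times\{0\}$, which has dimension $c>0$. So $X_1=\pm X$ is a sum, and hence so is $X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}
Changing the signs of $x_2$ and $x_3$ turns any component of $R$ of dimension at least $2d$ into a relation. So $\dim R=2d$ by Proposition~\ref{prop:tangent}.

Suppose that $X$ is neither divisible nor a sum, and let $W\subset R$ be a component of dimension $2d$. By Proposition~\ref{prop:integrate}, one of the maps
\[
 x_1-x_2=x_3-x_4,\qquad x_1-x_3=x_2-x_4,\qquad x_1+x_4=x_2+x_3
\]
is constant on $W$. Since all projections $W\to X$ are surjective, in the first two cases the constant stabilizes $X$ and is therefore zero. In the third case it is a point $a$ with $X=a-X$, and there is at most one such point because $X$ is not divisible. So $W$ is one of the obvious components and $\mu(X)=\mu_0(X)$.

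Conversely, if $X+b=X$ with $b\neq 0$, then $\{x_3=x_1+b,\ x_4=x_2+b\}$ is a further component. If $X=E+F$ is a sum, consider the quadruples
\[
 (y+z,\;y'+z,\;y+z',\;y'+z')\;\in\;R\qquad\text{for}\quad y,y'\in E,\quad z,z'\in F.
\]
They form an irreducible subvariety which $(x_1,x_4)$ maps onto $X\times X$, hence a component of dimension $2d$. None of the three maps above is constant on it. In both cases $\mu(X)>\mu_0(X)$. \qed

\section{Products and symmetric powers}\label{sec:sums}

We now prove Theorem~\ref{thm:B}. The first step works for every admissible subvariety $D\subset A$, and in section~\ref{sec:monodromy} we will also need it for $D=X-X$.

\subsection{Splittings}
An integral subvariety $E\subset A$ is a \emph{summand} of $D$ if $D=E+F$ for some integral subvariety $F\subset A$. The local counterpart of this notion is the following.

\begin{definition}
Let $U\subset D^\reg$ be nonempty, connected and open in the classical topology. A \emph{splitting} is a holomorphic map $u\colon U\to A$ whose differential at every $x\in U$ is an idempotent endomorphism of $T_xD$.
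\end{definition}

The rank of $\rd u$ is then constant, being equal to its trace.

\begin{proposition}\label{prop:splittings}
Let $D\subset A$ be admissible.
\begin{enumerate}
\item If $D=E+F$ with $E,F$ integral, then addition $E\times F\to D$ is generically finite. Near a general point of $D$, the first coordinate of any local inverse is a splitting whose image is Zariski dense in $E$.
\item For any splitting $u$, the Zariski closure of its image is a summand of $D$ whose dimension is the rank of $\rd u$.
\item The differentials of any two splittings on $U$ commute, and their product is locally the differential of a splitting.
\item Up to translation, $D$ has only finitely many summands.
\end{enumerate}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:pencil} to the tangent bundle of $D^\reg$. At a general point $x\in D$ it gives Hessians $q_\xi,q_{\xi'}$ such that $q_\xi$ is nondegenerate and $\phi=q_\xi^{-1}q_{\xi'}$ is cyclic. Suppose that $x=y_1+y_2$, where $y_i$ lies on a germ of submanifold $U_i\subset A$ and $U_1+U_2\subset D$. A primitive of an invariant form pulls back to a function on $U_1\times U_2$ of the shape $h_1(y_1)+h_2(y_2)$, whose mixed derivatives vanish. Therefore
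\begin{equation}\label{eq:orthogonal}
 \text{$T_{y_1}U_1$ and $T_{y_2}U_2$ are orthogonal for $q_\xi$ and $q_{\xi'}$.}
\end{equation}

(1) For general $(y_1,y_2)\in E\times F$ the spaces $T_{y_1}E$ and $T_{y_2}F$ span $T_xD$. By \eqref{eq:orthogonal} their intersection lies in $\ker q_\xi=0$. So addition is \'etale at $(y_1,y_2)$, and the first coordinate of its inverse has as differential the projector onto $T_{y_1}E$ along $T_{y_2}F$.

\medskip

(2) The maps $u$ and $\id-u$ have constant ranks with sum $\dim D$. So locally their images are submanifolds $U_1,U_2\subset A$, and $(u,\id-u)$ is a local isomorphism from $U$ to $U_1\times U_2$ whose inverse is addition. The Zariski closures of $U_1$ and $U_2$ have sum $D$. By (1) their dimensions add up to $\dim D$, so they are $\dim U_1$ and $\dim U_2$.

\medskip

(3) Let $u,u'$ be splittings on $U$, with differentials $p,p'$. By the proof of (2) and by \eqref{eq:orthogonal}, at a general point both projectors are self-adjoint for $q_\xi$ and $q_{\xi'}$. So they commute with $\phi$ and lie in $\bbC[\phi]$. By continuity $pp'=p'p$ on all of $U$.

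Identify $U$ locally with $U_1\times U_2$ by means of $(u,\id-u)$, and let $\partial_i$ be a coordinate vector field on $U_i$. Since $p'$ preserves the image and the kernel of $p$, the derivative $\partial_iu'$ at $(y_1,y_2)$ lies in $T_{y_i}U_i$. This subspace of $\fra$ does not depend on the other variable, so
\[
 \partial_1\partial_2u'\;\in\;T_{y_1}U_1\cap T_{y_2}U_2\;=\;0.
\]
Hence locally $u'=\alpha(y_1)+\beta(y_2)$. Then $\rd\alpha=p'p$ is idempotent, so $\alpha$ is a splitting.

\medskip

(4) Take $r$ summands, no two of which are translates of each other. By (1) they give splittings on a common open set $U$. No two of these differ by a constant, so at a general point of $U$ their differentials are $r$ distinct idempotents of $\bbC[\phi]$. Thus $r\le 2^{\dim D}$.
\end{proof}

\subsection{Symmetric powers}
The next lemma upgrades a birational description of $X$ to a biregular one. Looking at the abelian subvariety generated by a fiber of a sum map is a standard device, see for instance \cite[lemma~4.1]{JL23}, and the last paragraph of the proof is as in \cite[app.~B]{JKLM}.

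\begin{lemma}\label{lem:sym}
Let $E\subset A$ be an integral subvariety and $m\ge 2$. If addition gives a birational morphism $\tau\colon\Sym^mE\to X$, then $\tau$ is an isomorphism and $E$ is a smooth curve.
\end{lemma}

\begin{proof}
Let $B\subset A$ be an abelian subvariety with $\dim B\le d$, so that $\dim A/B>d$. Any smooth point of the image of $X\to A/B$ is then a zero of a nonzero invariant form on $A/B$. The fiber over that point consists of zeros of the pullback of this form, so it is finite. Thus $X\to A/B$ is generically finite onto its image, and so is $E\to A/B$ because $X$ is a union of translates of $E$. As there are only countably many $B$, we conclude:
\begin{itemize}
\item[$(*)$] If an integral curve $C\subset E$ contains a very general point of $E$, then $C-C$ generates an abelian subvariety of dimension greater than $d$.
\end{itemize}

Suppose that $\tau$ is not an isomorphism. Since its target is smooth, it then maps some prime divisor onto a subvariety of codimension at least two \cite[ch.~2, sect.~4.4]{Sha13}. So there is a prime divisor $\Delta\subset E^m$ covered by integral curves on which the sum of the coordinates is constant. A prime divisor in $E^m$ surjects onto all factors with at most one exception, say the first. Choose a point of $\Delta$ whose last $m-1$ coordinates are very general, and a curve through it on which the sum has constant value $x\in X$. At least two coordinates vary along this curve, so one of its projections is a curve $C\subset E$ to which $(*)$ applies.

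For every $y\in C$ the point $x-y$ is a sum of $m-1$ points of $E$, so $x-y+C\subset X$. Hence $T_xX$ contains the tangent lines to $C$ at all smooth points. By generic smoothness of the iterated sum maps of $C$, these lines span the Lie algebra of the abelian subvariety generated by $C-C$. This contradicts $(*)$, since $\dim T_xX=d$.

\medskip

So $\Sym^mE\simeq X$ is smooth. The quotient map $E^m\to\Sym^mE$ is \'etale at tuples of distinct points, hence $E$ is smooth. The ramification locus of this map is the union of the diagonals and has codimension $\dim E$. Purity of the branch locus now gives $\dim E=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}
Products and symmetric powers of curves are clearly sums. Conversely, let $X=E+F$ be a sum that is not divisible, where $E$ has the smallest positive dimension $c$ among all summands of $X$. By Proposition~\ref{prop:splittings}\,(1) we have $c<d$, and $E\times F\to X$ is generically finite, say of degree $m$. Its local inverses near a general point give $m$ distinct splittings $u_1,\dots,u_m\colon U\to E$. Put $p_i=\rd u_i$.

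\medskip

We claim that $p_ip_j=0$ for $i\neq j$. Otherwise, by parts (2) and (3) of the proposition and the minimality of $c$, the projector $p_ip_j=p_jp_i$ has rank $c$. Then $p_i=p_j$, so $u_i-u_j$ is a nonzero constant. It stabilizes $E$ and therefore $X$, a contradiction.

\medskip

The trace $\pi=u_1+\cdots+u_m$ is a rational map from $X$ to $A$. It is a morphism because $X$ is smooth and $A$ is an abelian variety \cite[th.~3.1]{Mil86}. By the claim, $\rd\pi$ is a projector of rank $mc$ on $U$. So $X_1=\pi(X)$ and $X_2=(\id-\pi)(X)$ have dimensions $mc$ and $d-mc$. The morphism
\[
 (\pi,\id-\pi)\colon\quad X\too X_1\times X_2
\]
is a closed embedding, since its composite with addition is the inclusion $X\subset A$. Its target is integral of dimension $d$, so it is an isomorphism, and $X_1,X_2$ are smooth. If $mc<d$, then $X$ is a product.

If $mc=d$, then $m\ge 2$ and $\id-\pi$ is constant. Translating $E$ and $F$ in opposite directions, we may assume $\pi=\id$. Then $x\mapsto\{u_1(x),\dots,u_m(x)\}$ defines a rational map $X\dashrightarrow\Sym^mE$ whose composite with addition is the identity. Both varieties are integral of dimension $d$, so addition maps $\Sym^mE$ birationally onto $X$. By Lemma~\ref{lem:sym}, $X$ is a symmetric power of a curve. \qed

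\section{Perverse sheaves and Larsen's alternative}\label{sec:tannaka}

In this section we identify $\mu(X)$ with the fourth moment of the Tannaka group and prove Theorem~\ref{thm:C}.

\subsection{Convolution}\label{subsec:convolution}
The convolution $K_1*K_2$ of two constructible complexes on $A$ is the derived direct image of $K_1\boxtimes K_2$ under addition. A perverse sheaf is \emph{negligible} if its Euler characteristic vanishes. By \cite{KWVanishing}, in the quotient of the category of perverse sheaves by the negligible ones, every object $P$ generates a neutral Tannaka category $\langle P\rangle$ under convolution. The dimension of an object is its Euler characteristic, and the dual of $\delta_X$ is $\delta_{-X}$. If $\rH^j(X,L_\chi)=0$ for all $j\neq d$, then
\[
 \omega_\chi(P)\;=\;\rH^0(A,P\otimes L_\chi)
\]
is a fiber functor on $\langle\delta_X\rangle$ \cite[th.~13.2]{KWVanishing}. Besides the decomposition theorem \cite{BBDG}, we use three general results about a perverse sheaf $P$ on a complex abelian variety.

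\begin{fact}[{\cite[th.~1.1]{KWVanishing}}]\label{fact:vanishing}
For $\chi$ outside finitely many translates of subgroups $\Pi(A/B)$ with $B\neq 0$, we have $\rH^j(A,P\otimes L_\chi)=0$ for all $j\neq 0$.
\end{fact}

A translate that contains a torsion point is a torsion translate, so this vanishing holds for most torsion characters.

\begin{fact}[{\cite[th.~1.3, prop.~2.2]{FK00}}]\label{fact:index}
The Euler characteristic of $P$ is a linear combination with positive coefficients of the generic degrees of the projections $\Lambda\to\fra^\vee$, where $\Lambda\subset A\times\fra^\vee$ runs through the components of the singular support of $P$. Here the degree of a nondominant map is zero.
\end{fact}

\begin{fact}[{\cite{Wei15}, \cite[sect.~1.c]{Kra22}}]\label{fact:finite}
If $P$ is simple and not negligible, and the Tannaka group of $\langle P\rangle$ is finite, then $P$ is supported in a point.
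\end{fact}

\subsection{The fourth moment}
Write $G=G_{X,\omega}$ and $V=\omega(\delta_X)$, so that $\dim V=N$. The representation $\End V$ corresponds to
\[
 Q\;=\;\delta_X*\delta_{-X},
\]
the derived direct image of $\bbC_{X\times X}[2d]$ under the difference map $X\times X\to A$.

\begin{proposition}\label{prop:moment}
The complex $Q$ is a semisimple perverse sheaf with support $X-X$ and without negligible summands. The space $\End(Q)=\End_G(\End V)$ has a canonical basis indexed by the components of dimension $2d$ in $R$.
\end{proposition}

\begin{proof}
The fiber square of the difference map is $R$, which has dimension $2d$ by Theorem~\ref{thm:A}. So this map is semismall, and $Q$ is perverse and semisimple by the decomposition theorem. The estimate for proper direct images \cite[prop.~5.4.4]{KS90} shows that its singular support is contained in
\[
 \{(x-y,\xi)\mid \text{$x,y\in X$ are zeros of $\xi$}\}\;\subset\;A\times\fra^\vee.
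\]
This set has finite fibers over $\fra^\vee\smallsetminus\{0\}$, and its fiber over $0$ has dimension less than $g$. Every component of the singular support has dimension $g$ and hence dominates $\fra^\vee$. By Fact~\ref{fact:index} no nonzero summand of $Q$ is negligible. So the endomorphisms of $Q$ do not change in the quotient category, that is, $\End(Q)=\End_G(\End V)$. Finally, base change and Verdier duality identify $\End(Q)$ with the top homology $\rH_{4d}(R,\bbC)$ of the fiber square \cite[lemma~8.6.1]{CG97}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}
We spell out Larsen's argument. Put $H=H(V)$ and $\frh=\Lie H$. By Lemma~\ref{lem:admissible} we have $N\ge 2d+2$, so $N\ge 4$, and $N\ge 6$ in the orthogonal case. Hence $\frh$ is simple, and $\End V$ is the sum of $\mu_0(X)$ irreducible representations of $H$ of distinct dimensions. These are the scalars, the Lie algebra $\frh$, and in the symmetric case the traceless self-adjoint endomorphisms. All of them are stable under $G$, and $\Lie G\subset\bbC\oplus\frh$.

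By Proposition~\ref{prop:moment}, the equality $\mu(X)=\mu_0(X)$ therefore holds if and only if these summands are irreducible under $G$. This is the case if $G$ is big. Conversely, assume that they are irreducible. The projection of $\Lie G$ to $\frh$ is stable under $G$, so it is zero or $\frh$. If it were zero, then $G$ would act on $\End V$ through a finite group, and by Fact~\ref{fact:finite} the support $X-X$ of $Q$ would be finite. So it is $\frh$, and $[\Lie G,\Lie G]=\frh$. \qed

\medskip

This completes the proof of the Tannaka version of the main theorem.

\section{From Tannaka groups to monodromy}\label{sec:monodromy}

Let $\cX\subset A\times S$ satisfy the assumptions of the monodromy version. As in \cite[sect.~5]{LS25}, we show that monodromy invariants come from perverse sheaves that do not vary with the fiber, and we detect big monodromy by invariants in finitely many tensor spaces. In the first two subsections we assume condition (1) of the theorem.

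\subsection{Very general fibers}
If $\cX_{\bar\eta}=a-\cX_{\bar\eta}$, then $a$ is unique because $\cX_{\bar\eta}$ is not divisible. So $a$ is defined over the function field of $S$ and extends to a morphism $S\to A$. Thus $\cX$ is symmetric up to translation if and only if $\cX_{\bar\eta}$ is so.

For very general $s\in S(\bbC)$, the pair $\cX_s\subset A$ is obtained from $\cX_{\bar\eta}\subset A_{\bar\eta}$ by an isomorphism of the base fields. By the Tannaka version of the main theorem, $\cX_s$ then has a big Tannaka group, and the groups \eqref{eq:H} for the fiber and for the family agree. Put $Q_s=\delta_{\cX_s}*\delta_{-\cX_s}$.

\begin{lemma}\label{lem:moving}
Let $P$ be a simple perverse sheaf on $A$. For very general $s$ the following holds: if $P\in\langle Q_s\rangle$, then $H(V)$ acts trivially on $\omega(P)$, where $\omega$ is any fiber functor on $\langle\delta_{\cX_s}\rangle$ and $V=\omega(\delta_{\cX_s})$.
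\end{lemma}

\begin{proof}
We first show that $Q_s\notin\langle P\rangle$ for very general $s$. Only fibers with ample normal bundle need to be considered. The category $\langle P\rangle$ has countably many simple objects up to isomorphism. So if $Q_s\in\langle P\rangle$, then Proposition~\ref{prop:moment} leaves countably many possibilities for $\cX_s-\cX_s$. By Lemma~\ref{lem:admissible} and Proposition~\ref{prop:splittings}\,(4), the summand $\cX_s$ is then a translate of one of countably many integral $d$-dimensional subvarieties $Y\subset A$. For given $Y$, the set of such $s$ is the image of
\[
 \{(a,s)\in A\times S\mid Y+a\subset\cX_s\}
\]
and is therefore closed. It is not all of $S$, as $\cX_{\bar\eta}$ is not constant up to translation.

Now let $s$ be very general and $P\in\langle Q_s\rangle$. The Tannaka group of $\langle Q_s\rangle$ is the image $\bar G\subset\PGL(V)$ of that of $\cX_s$. Its identity component is the image $\bar H$ of $H(V)$, a simple adjoint group. A faithful representation generates all others, so the kernel of $\bar G$ on $\omega(P)$ is nontrivial by the first paragraph. If this kernel did not contain $\bar H$, then it would meet $\bar H$ trivially and hence centralize it. But the centralizer of $\bar H$ in $\PGL(V)$ is trivial, because $H(V)$ is irreducible on $V$ and has no nontrivial characters.
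\end{proof}

\subsection{The fixed part}
Fix $m,n\ge 1$. For $s\in S(\bbC)$ and $\uchi\in\Pi(A^n)$ let $V_i$ and $M$ be as in section~\ref{intro:monodromy}, and put
\[
 H\;=\;\prod_{i=1}^nH(V_i),\qquad \bbE\;=\;\bigotimes_{i=1}^n(\End V_i)^{\otimes m}.
\]

\begin{proposition}\label{prop:fixed}
Let $s$ be very general. Then $\bbE^M\subset\bbE^H$ for most torsion characters~$\uchi$.
\end{proposition}

\begin{proof}
Let $\cY\to S$ be the $2mn$-fold fiber power of $\cX\to S$, with coordinates $x_{ij},y_{ij}$ for $1\le i\le n$ and $1\le j\le m$. Its relative dimension is $r=2mnd$. Let $\sigma\colon\cY\to A^n$ be the morphism with components $\sum_j(x_{ij}-y_{ij})$. Restriction to the fiber $\cY_s$ gives a morphism of constructible complexes on $A^n$,
\[
 K\;:=\;\rR\sigma_*\bbC_\cY[r]\;\too\;K_s\;:=\;\rR\sigma_*\bbC_{\cY_s}[r]\;=\;Q_s^{*m}\boxtimes\cdots\boxtimes Q_s^{*m},
\]
whose source does not depend on $s$. Consider the composition factors of the perverse cohomology sheaf $\pH^0(K)$ that have the form $P_1\boxtimes\cdots\boxtimes P_n$, and let $\Sigma$ be the finite set of all simple perverse sheaves $P_i$ which occur in this way. Take $s$ such that Lemma~\ref{lem:moving} holds for every $P\in\Sigma$.

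\medskip

Put $L=L_{\chi_1}\boxtimes\cdots\boxtimes L_{\chi_n}$. For most torsion $\uchi$, the vanishing in Fact~\ref{fact:vanishing} holds for $\delta_{\cX_s}$ twisted by each $L_{\chi_i}$, and for all perverse cohomology sheaves of $K$ and $K_s$ twisted by $L$. By the K\"unneth formula and Poincar\'e duality, the cohomology of $\sigma^*L$ on $\cY_s$ is then concentrated in degree $r$, where it is $\bbE$. So the Leray spectral sequence for $\cY\to S$ shows that $\bbE^M$ is the image of the restriction map
\[
 \rH^0(A^n,K\otimes L)=\rH^r(\cY,\sigma^*L)\;\too\;\rH^r(\cY_s,\sigma^*L)=\rH^0(A^n,K_s\otimes L)=\bbE.
\]
By our choice of $\uchi$, this map is the one induced by $\pH^0(K)\to\pH^0(K_s)$.

\medskip

Write $Q_s^{*m}$ as a direct sum of shifts of simple perverse sheaves. Then $\pH^0(K_s)$ becomes a direct sum of simple perverse sheaves $P_1\boxtimes\cdots\boxtimes P_n$. The morphism from $\pH^0(K)$ to such a summand is zero unless all $P_i\in\Sigma$. So $\bbE^M$ lies in the sum of the subspaces of $\bbE$ contributed by the summands with all $P_i\in\Sigma$. The dimension of such a subspace is the product of the Euler characteristics of the $P_i$, so it vanishes if some $P_i$ is negligible. Otherwise the subspace is $\omega_{\chi_1}(P_1)\otimes\cdots\otimes\omega_{\chi_n}(P_n)$, and $H$ acts trivially on it by our choice of $s$.
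\end{proof}

\subsection{Proof of the monodromy version}
$(1)\Rightarrow(2)$. Let $N$ be the absolute value of the Euler characteristic of the fibers. By Jordan's theorem there is an integer $m\ge 2$ such that every finite subgroup of $\GL_N(\bbC)$ has an abelian subgroup of index at most $m$. Take $s$ and $\uchi$ as in the proof of Proposition~\ref{prop:fixed}. Since $\End V_i$ is self-dual and contains the trivial representation, the conclusion of that proposition holds also for the representations
\begin{equation}\label{eq:tests}
 \End\Bigl(\bigoplus_i\End V_i\Bigr)\qquad\text{and}\qquad\Sym^r(\End V_i)\quad\text{for $r\le m$}.
\end{equation}
The group $M$ is reductive by Deligne's semisimplicity theorem \cite[th.~4.2.6]{Del71}, because each $V_{\chi_i}$ is a summand in the cohomology of a finite \'etale cover of $\cX$ over~$S$.

Put $\frh_i=\Lie H(V_i)$. We have $\Lie M\subset\bigoplus_i(\bbC\oplus\frh_i)$; let $\frm$ be its projection to $\bigoplus_i\frh_i$. This subspace is stable under $M$, so it is the image of an $M$-invariant projector of $\bigoplus_i\End V_i$. By \eqref{eq:tests} the projector is $H$-invariant. So $\frm$ is an ideal, and hence the sum of some of the simple Lie algebras $\frh_i$.

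Suppose that $\frh_i$ is missing. Then $M$ has finite image in $\PGL(V_i)$. The preimage of this image in $\SL(V_i)$ has an abelian subgroup of index at most $m$, which is diagonalizable and so commutes with some nonscalar $t\in\End V_i$. The $M$-orbit $\{t_1,\dots,t_r\}$ of $t$ has $r\le m$ elements. The product $t_1\cdots t_r\in\Sym^r(\End V_i)$ is invariant under $M$, hence under $H$ by \eqref{eq:tests}. By unique factorization the connected group $H$ stabilizes the line $\bbC t$. This is absurd, since the scalars are the only $H$-stable line in $\End V_i$.

So $\frm=\Lie H$. It follows that $H=[M^\circ,M^\circ]$, which is normal in $M$.

\medskip

$(2)\Rightarrow(1)$. Torsion characters are Zariski dense in $\Pi(A^n)$. So there is a torsion character $\chi$ such that $V_\chi$ has big monodromy and $\rR^jf_*L_\chi=0$ for $j\neq d$. If $\cX_{\bar\eta}$ were constant up to translation, then the monodromy would become scalar after a generically finite base change. This is impossible because $V_\chi$ has rank $N\ge 4$.

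For the other conditions we work with $X=\cX_{\bar\eta}$ and $\ell$-adic coefficients, as appendix~\ref{sec:appendix} permits. The algebraic monodromy group $M$ of $V_\chi$ is the Zariski closure of the image of the absolute Galois group of $\bbC(S)$ acting on $V=\omega_\chi(\delta_X)$. The Galois group permutes the components of $R$, and by transport of structure it permutes the corresponding $\mu(X)$ linearly independent endomorphisms of $\End V$ from Proposition~\ref{prop:moment}. These endomorphisms therefore commute with $M^\circ\supset H(V)$, so
\[
 \mu(X)\;\le\;\dim\End_{H(V)}(\End V)\;\le\;\mu_0(X).
\]
By Theorem~\ref{thm:A}, $X$ is neither divisible nor a sum. In particular it is not a product or a symmetric power of a curve. \qed

\appendix

\section{Change of the base field}\label{sec:appendix}

The varieties in either version of the main theorem are defined over an algebraically closed subfield of $k$ that embeds in $\bbC$. So it is enough to see that the statements are unaffected by an extension of algebraically closed fields and, over $\bbC$, by passing from \'etale to classical sheaves via an isomorphism $\overline{\bbQ}_\ell\simeq\bbC$.

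For the geometric conditions this follows by spreading out and specializing the points and subvarieties that occur in their definitions. On constructible complexes both operations are fully faithful and exact for the perverse $t$-structure, and they are compatible with convolution and cohomology; see \cite[sect.~6.1]{BBDG}. Every object of $\langle\delta_X\rangle$ is a sum of direct summands of convolution products of $\delta_X$ and $\delta_{-X}$, so both operations induce tensor equivalences on this category. Any two fiber functors over $\bbF$ are isomorphic, hence bigness is preserved.

Finally, in characteristic zero an extension of algebraically closed fields does not change the \'etale fundamental groups of $A$ and $S$, nor the representations $V_\chi$. Over $\bbC$ the torsion characters are the same in both topologies, and the topological fundamental group of $S$ has dense image in the \'etale one. So for torsion characters the algebraic monodromy groups agree.

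\begin{thebibliography}{JKLM25}

\bibitem[BBDG18]{BBDG}
A.~Beilinson, J.~Bernstein, P.~Deligne, and O.~Gabber, \emph{Faisceaux pervers}, 2nd ed., Ast\'erisque, vol.~100, Soc. Math. France, 2018.

\bibitem[CG97]{CG97}
N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

\bibitem[Del71]{Del71}
P.~Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{40} (1971), 5--57.

\bibitem[FFK23]{FFK}
A.~Forey, J.~Fres\'an, and E.~Kowalski, \emph{Sidon sets in algebraic geometry}, 2023, \texttt{arXiv:2301.12878}.

\bibitem[FK00]{FK00}
J.~Franecki and M.~Kapranov, \emph{The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem[Har77]{Har77}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics, vol.~52, Springer, 1977.

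\bibitem[JKLM25]{JKLM}
A.~Javanpeykar, T.~Kr\"amer, C.~Lehn, and M.~Maculan, \emph{The monodromy of families of subvarieties on abelian varieties}, Duke Math. J. \textbf{174} (2025), \texttt{arXiv:2210.05166}.

\bibitem[JL23]{JL23}
Z.~Jiang and H.~Liu, \emph{Singularities of divisors of small degrees on abelian varieties}, 2023, \texttt{arXiv:2305.15687}.

\bibitem[Kat04]{Katz04}
N.~M. Katz, \emph{Larsen's alternative, moments, and the monodromy of Lefschetz pencils}, Contributions to automorphic forms, geometry, and number theory, Johns Hopkins Univ. Press, 2004, pp.~521--560.

\bibitem[KLM26]{KLM26}
T.~Kr\"amer, C.~Lehn, and M.~Maculan, \emph{Exceptional Tannaka groups only arise from cubic threefolds}, J. Reine Angew. Math. \textbf{830} (2026), 51--99.

\bibitem[KM23]{KM23}
T.~Kr\"amer and M.~Maculan, \emph{Arithmetic finiteness of very irregular varieties}, 2023, \texttt{arXiv:2310.08485}.

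\bibitem[KM25]{KM25}
T.~Kr\"amer and M.~Maculan, \emph{The Shafarevich conjecture for varieties with globally generated cotangent}, 2025, \texttt{arXiv:2503.20570}.

\bibitem[Kr\"a21]{Kra21}
T.~Kr\"amer, \emph{Characteristic cycles and the microlocal geometry of the Gauss map, II}, J. Reine Angew. Math. \textbf{774} (2021), 53--92.

\bibitem[Kr\"a22]{Kra22}
T.~Kr\"amer, \emph{Characteristic cycles and the microlocal geometry of the Gauss map, I}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{55} (2022), 1475--1527.

\bibitem[KS90]{KS90}
M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren der mathematischen Wissenschaften, vol.~292, Springer, 1990.

\bibitem[KW15a]{KWGeneric}
T.~Kr\"amer and R.~Weissauer, \emph{On the Tannaka group attached to the theta divisor of a generic principally polarized abelian variety}, Math. Z. \textbf{281} (2015), 723--745.

\bibitem[KW15b]{KWSmall}
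T.~Kr\"amer and R.~Weissauer, \emph{Semisimple super Tannakian categories with a small tensor generator}, Pacific J. Math. \textbf{276} (2015), 229--248.

\bibitem[KW15c]{KWVanishing}
T.~Kr\"amer and R.~Weissauer, \emph{Vanishing theorems for constructible sheaves on abelian varieties}, J. Algebraic Geom. \textbf{24} (2015), 531--568.

\bibitem[Laz80]{Laz80}
R.~Lazarsfeld, \emph{A Barth-type theorem for branched coverings of projective space}, Math. Ann. \textbf{249} (1980), 153--162.

\bibitem[LS25]{LS25}
B.~Lawrence and W.~Sawin, \emph{The Shafarevich conjecture for hypersurfaces in abelian varieties}, Ann. of Math. (2) \textbf{202} (2025), 857--1000. Section numbers refer to \texttt{arXiv:2004.09046v3}.

\bibitem[LV20]{LV20}
B.~Lawrence and A.~Venkatesh, \emph{Diophantine problems and $p$-adic period mappings}, Invent. Math. \textbf{221} (2020), 893--999.

\bibitem[Mil86]{Mil86}
J.~S. Milne, \emph{Abelian varieties}, Arithmetic geometry (Storrs, 1984), Springer, 1986, pp.~103--150.

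\bibitem[PP11]{PP15}
J.~V. Pereira and L.~Pirio, \emph{An invitation to web geometry}, 2011, \texttt{arXiv:1107.0595}.

\bibitem[Sha13]{Sha13}
I.~R. Shafarevich, \emph{Basic algebraic geometry 1}, 3rd ed., Springer, 2013.

\bibitem[Wei15]{Wei15}
R.~Weissauer, \emph{Why certain Tannaka groups attached to abelian varieties are almost connected}, 2015, \texttt{arXiv:1207.4039}.

\end{thebibliography}

\end{document}
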